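\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{On semifields of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A finite presemifield of order $q$ is a bi-additive multiplication on $\F_q$ without zero divisors. Each such multiplication is given by a polynomial in two variables and gives rise to a projective plane. We determine all of these polynomials whose degree is at most $q^{1/4}$ and coprime to $q$. Besides fields and twisted fields, exactly two families occur. One, in characteristic three, extends the semifields of Coulter--Matthews and Ding--Yuan from odd to even dimensions. The other, in characteristic two, appears to be entirely new and gives semifields of order $2^n$ for every composite $n>4$. We deduce the classification of the polynomials of degree coprime to $q$ that define presemifields on infinitely many extensions of $\F_q$.
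\end{abstract}

\maketitle

\section{Introduction and results}

A finite \emph{presemifield} is a finite abelian group with a multiplication that satisfies both distributive laws and has no zero divisors; it is a \emph{semifield} if it has an identity. Two multiplications $\circ$ and $*$ are \emph{isotopic} if $\psi(x\circ y)=\varphi_1(x)*\varphi_2(y)$ for some additive bijections $\psi,\varphi_1,\varphi_2$. Every presemifield is isotopic to a semifield and defines a projective plane, and two such planes are isomorphic precisely when the presemifields are isotopic~\cite{Alb1960}. The construction and the classification of finite semifields have been pursued since the work of Dickson~\cite{Dic1906}; surveys are given in~\cite{Kan2006} and~\cite{LavPol2011}. Semifields of dimension three over the centre are twisted fields~\cite{Men1977}, whereas Nagy and Zhou~\cite{NagZho2026} recently showed that this fails in every larger prime dimension, even over large fields.
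\par
In what follows, $q=p^n$ for a prime $p$. A polynomial is \emph{additive} if it has the form $\sum c_ix^{p^i}$ and \emph{bi-additive} if it has the form $\sum a_{ij}x^{p^i}y^{p^j}$.
\begin{definition}
A \emph{semifield polynomial} of $\F_q$ is a bi-additive polynomial $B\in\F_q[x,y]$ such that $B(u,v)\ne0$ for all nonzero $u,v\in\F_q$.
\end{definition}
\par
Every presemifield of order $q$ is given by a semifield polynomial of $\F_q$. We consider the problem of determining the semifield polynomials whose degree is small compared to $q$.
\par
The results known to us concern commutative multiplications, which correspond to quadratic planar functions. For odd $p$, the monomials that are planar on infinitely many fields were determined by Leducq~\cite{Led2015} and Zieve~\cite{Zie2015}. For polynomials with this property and of degree congruent to $1$ modulo~$p$, Caullery, Schmidt, and Zhou~\cite{CauSchZho2016} determined the leading term and restricted the degree of the next one. For $p=2$, planar polynomials of degree at most $q^{1/4}$ were classified by Bartoli and Schmidt~\cite{BarSch2019}; they lead only to fields.
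\par
We solve the problem for all degrees that are not divisible by $p$, without assuming commutativity. Say that $B$ \emph{arises from} $C$ if $B(x,y)$ or $B(y,x)$ equals $\lambda\,C(L(x),y)$ for some nonzero $\lambda\in\F_q$ and some additive $L\in\F_q[x]$. If $B$ is a semifield polynomial, then $L$ permutes $\F_q$, so that $B$ is isotopic to $C(x,y)$ or to $C(y,x)$.
\begin{theorem}
\label{thm:main}
Let $B$ be a semifield polynomial of $\F_q$ whose degree is at most $q^{1/4}$ and not divisible by $p$. Then $B$ arises from one of the following polynomials, in which $m$ and $k$ are positive integers and $a,c\in\F_q^*$:
\begin{enumerate}
\item[(i)] $xy$;
\item[(ii)] $x^{p^m}y+c\,xy^{p^k}$;
\item[(iii)] $x^9y+a^4c^{-2}xy^9+a\,x^3y^3+c\,xy$, where $p=3$ and $-c$ is not a square in $\F_q$;
\item[(iv)] $a\,x^{2^m}y+a^{-1}xy^{2^m}+\sum_{i=0}^{m-1}(xy)^{2^i}$, where $p=2$ and $a$ is not a $(2^m-1)$-th power in $\F_q$.
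\end{enumerate}
\end{theorem}
\par
Call $B\in\F_q[x,y]$ an \emph{exceptional} semifield polynomial of $\F_q$ if it is a semifield polynomial of infinitely many finite extensions of $\F_q$. For these polynomials no bound on the degree is needed.
\begin{corollary}
\label{cor:exceptional}
Every exceptional semifield polynomial of $\F_q$ whose degree is not divisible by $p$ arises from one of the polynomials \textup{(i)--(iv)}.
\end{corollary}
\par
The semifield polynomials of type (ii) are isotopic to Albert's twisted fields~\cite{Alb1961}, that is, to multiplications of the form $xy-cx^{p^i}y^{p^j}$. For odd $n$, a scaling of the variables reduces (iii) to $x^9y+xy^9\pm x^3y^3+xy$, which gives the commutative presemifields of Coulter and Matthews~\cite{CouMat1997} and of Ding and Yuan~\cite{DinYua2006}. We have found neither (iii) for even $n$ nor (iv) in the literature. Our second theorem shows that these cases do occur.
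\begin{theorem}
\label{thm:new}
The polynomials \textup{(iii)} and \textup{(iv)} are semifield polynomials of~$\F_q$, whatever their degree. Put $m=2$ in case \textup{(iii)}, and suppose that $n>2m$.
\begin{enumerate}
\item[(a)] The left, middle, and right nuclei of the associated semifields have orders $p$, $p^{\gcd(m,n)}$, and $p$, respectively.
\item[(b)] In case \textup{(iv)}, and in case \textup{(iii)} for even $n\ge8$, these semifields are isotopic neither to commutative semifields nor to twisted fields.
\end{enumerate}
\end{theorem}
\par
An element $a$ as in (iv) exists if and only if $\gcd(m,n)>1$, so Theorem~\ref{thm:new} supplies non-Desarguesian planes of order $2^n$ for all composite $n>4$. Knuth's operations~\cite{Knu1965} permute the orders of the three nuclei, and the left and right nuclei of a commutative semifield agree. Hence the semifields in (b) are not obtained by these operations from commutative ones, such as those in~\cite{Kan2003}. They also differ from the semifields in~\cite{NagZho2026}, whose centres have at least four elements. We have not tested them for isotopy against every known family; see~\cite{She2020},~\cite{Kol2024},~\cite{KolSanZho2026}, and~\cite{MicPap2026} for recent constructions. We also leave open the classification for degrees divisible by $p$.
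\par
We prove Theorem~\ref{thm:main} and Corollary~\ref{cor:exceptional} in Section~\ref{sec:main}, apart from one step in characteristic two, which occupies Section~\ref{sec:two}. Theorem~\ref{thm:new} is proved in Section~\ref{sec:new}.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

We first record the identities behind (iii) and (iv). The second is a form of the classical factorisation of a difference of Dickson polynomials (see~\cite{BhaZie1999}, for example).
\begin{lemma}
\label{lem:identities}
Let $a,c\in\F_q^*$ be arbitrary. If $p=3$ and $B$ is given by the formula in \textup{(iii)}, then
\begin{equation}
\frac{B(x,y)}{xy}=\big(x^4+a^2c^{-1}y^4\big)^2+c^{-1}\big(ax^2y^2-c\big)^2.   \label{eqn:three}
\end{equation}
If $p=2$ and $B$ is given by the formula in \textup{(iv)}, then, with $M=2^m$, $\xi=ax^{M-1}$, and $z^2+z=xy$, we have
\begin{equation}
\xi\,B(x,y)=\big(\xi z+z^M\big)\big(\xi(z+1)+(z+1)^M\big).   \label{eqn:two}
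\end{equation}
\end{lemma}
\begin{proof}
Expanding the squares gives~\eqref{eqn:three}. The sum in (iv) telescopes to $z^M+z$, so both sides of~\eqref{eqn:two} equal $\xi^2xy+(xy)^M+\xi(z^M+z)$.
\end{proof}
\par
Call a nonzero bi-additive $B\in\F_q[x,y]$ \emph{admissible} if, up to scalars, $x$ and~$y$ are its only absolutely irreducible factors in $\F_q[x,y]$. The bound on the degree enters only through the next result.
\begin{proposition}
\label{pro:Weil}
A semifield polynomial of $\F_q$ is admissible if it has degree at most $q^{1/4}$ or is exceptional.
\end{proposition}
\begin{proof}
Suppose that the degree is at most $q^{1/4}$ and that there is a further absolutely irreducible factor over $\F_q$, of degree $d$ say. By the Weil bound for possibly singular curves~\cite{AubPer1996}, the corresponding projective plane curve has at least $q+1-(d-1)(d-2)q^{1/2}$ rational points. Since $(d+2)^2\le q^{1/2}$, this number exceeds $(7d+2)q^{1/2}$. At most $3d$ of the points lie on the axes or at infinity, and any other point gives a pair of zero divisors. For an exceptional polynomial, apply this argument over a large extension of $\F_q$.
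\end{proof}
\par
Let $B$ be as in Theorem~\ref{thm:main} or Corollary~\ref{cor:exceptional}. Its degree is $p^m+1$ for some $m\ge0$. After scaling $B$ and possibly interchanging $x$ and $y$, we have
\begin{equation}
B(x,y)=\sum_{i=0}^mA_i(y)\,x^{p^i}\quad\text{with $A_m(y)=y$},   \label{eqn:monic}
\end{equation}
where the $A_i$ are additive. If $B(x,y)=C(L(x),y)$ for a bi-additive $C$ and a monic additive $L$, both over $\F_q$, then $C$ again has the form~\eqref{eqn:monic}. It has no larger degree than $B$ and is a semifield polynomial of every field of which $B$ is one. Taking $L$ of maximal degree and replacing $B$ by $C$, we may assume that $B$ is admissible and \emph{reduced}, meaning that it has no such decomposition with $\deg L>1$. If $m=0$, then we have case (i), so let $m\ge1$.
\par
Let $K$ be the algebraic closure of $\F_q$. Since $B$ is reduced, $A_0$ is nonzero. Moreover, $B(c,y)$ is a nonzero polynomial for every nonzero $c\in K$. Indeed, the elements $c$ with $B(c,y)=0$ form a finite group, and $L=\prod(x-c)$ is an additive polynomial over $\F_q$ through which $B$ factors.
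\par
We study the factors of $B$ by means of Galois groups, as is customary for exceptional polynomials~\cite{Coh1970}; see~\cite{FerMic2021} for an application to additive polynomials. Let $W$ be the set of roots of $B$, regarded as a separable polynomial in $x$ over $K(y)$. Then $W$ is an $\F_p$-space of dimension $m$ whose elements are integral over $K[y]$. Let $G$ and $\Gamma$ be the Galois groups of $K(y,W)$ over $K(y)$ and over $\F_q(y)$, respectively. Both act linearly on $W$, and $G$ is normal in~$\Gamma$. A \emph{Frobenius element} is an element of $\Gamma$ that induces the $q$-th power map on~$K$. The orbits of $G$ on $W-\{0\}$ correspond to the irreducible factors of $B/(xy)$ over $K$. Since $B$ is admissible,
\begin{equation}
\text{no Frobenius element stabilises an orbit of $G$ on $W-\{0\}$.}   \label{eqn:star}
\end{equation}
\par
We use the following standard facts on local fields~\cite{Ser1979}. For $t\in K$ put $\pi=y-t$, and for $t=\infty$ put $\pi=1/y$. To work \emph{at $t$} means to embed $K(y,W)$ into an algebraic closure of $K((\pi))$, whose valuation $\nu$ is normalised by $\nu(\pi)=1$. The Galois group $I$ of $K((\pi))(W)$ over $K((\pi))$ is a subgroup of $G$ that preserves $\nu$. It has a normal Sylow $p$-subgroup $P$ with cyclic quotient, and $\nu(gz-z)>\nu(z)$ for all $g\in P$ and $z\ne0$. If $t$ is $0$ or $\infty$, then some Frobenius element preserves $\nu$. The \emph{Newton polygon} at $t$ is the lower convex hull of the points $(p^i,\nu(A_i))$. A segment of slope $-e$ and horizontal length $h$ accounts for exactly $h$ elements of $W$ of valuation $e$.
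\begin{lemma}
\label{lem:local}
Let $v\in W-\{0\}$ and $c\in K$, and put $e=\nu(v-c)$. Then the denominator of $e$ divides the size of the orbit $Iv$. If $U$ is a subspace of $W$ that contains all $u\in W$ with $\nu(u)>e$ and $|U|$ divides the denominator of~$e$, then $v+U\subseteq Gv$.
\end{lemma}
\begin{proof}
The norm of $v-c$ from $K((\pi))(v)$ to $K((\pi))$ has valuation $e\,|Iv|$, which is therefore an integer. For the second statement, note that $Pv\subseteq v+U$ and that $|Pv|$ is the largest power of $p$ dividing $|Iv|$.
\end{proof}
\par
We can now show that $x$ and $y$ play symmetric roles in $B$.
\begin{proposition}
\label{pro:shape}
Let $B$ be admissible, reduced, and of the form~\eqref{eqn:monic} with $m\ge1$. Then there exist $k\ge1$ and $\beta\in\F_q^*$ such that, with $M=p^m$ and $N=p^k$,
\begin{equation}
B(x,y)=x^My+\beta\,xy^N+\sum_{i<m,\;j<k}a_{ij}\,x^{p^i}y^{p^j}.   \label{eqn:shape}
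\end{equation}
\end{proposition}
\begin{proof}
Let $N=p^k$ be the degree of $B$ in $y$. Then $k\ge1$, since $B$ is reduced. Let $h$ be the largest index for which $A_h$ has degree $N$, so that $h<m$. We have to show that $h=0$.
\par
Work at $\infty$. The last segment of the Newton polygon joins $(p^h,-N)$ to $(M,-1)$, because for $h<i<m$ this segment has height less than $-N/2$ at $p^i$, while $\nu(A_i)\ge-N/p$. Hence $U=\{u\in W:\nu(u)\ge0\}$ has $p^h$ elements, and all other elements of $W$ have valuation $-(N-1)/(M-p^h)$. Lemma~\ref{lem:local} gives $v+U\subseteq Gv$ for all $v\notin U$. The same then holds for each of the subspaces $gU$ with $g\in G$.
\par
Suppose that $U'=gU$ is different from $U$, and choose $u'\in U'-U$. For every $u\in U-U'$, the element $u+u'$ lies both in $Gu$ and in $Gu'$. Thus $Gu'$ contains $U-U'$, and hence more than half of the nonzero elements of $U$. A Frobenius element that preserves $\nu$ stabilises $U$, and so it stabilises $Gu'$. This contradicts~\eqref{eqn:star}.
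\par
Therefore $U$ is $G$-invariant. The coefficients of $\prod_{u\in U}(x-u)$ then belong to $K[y]$ and have no pole at $\infty$, so they are constant. Hence $U\subseteq K$. Since $B$ is reduced, $U=\{0\}$.
\end{proof}
\par
For odd $p$ we compare the homogeneous parts in a factorisation, following an idea of Delgado and Janwa~\cite{DelJan2017} that was also used by Caullery and Schmidt~\cite{CauSch2015}.
\begin{proposition}
\label{pro:odd}
Let $p$ be odd and let $B$ be admissible and of the form~\eqref{eqn:shape}. Then $B$ is of type \textup{(ii)} or \textup{(iii)}.
\end{proposition}
\begin{proof}
Put $f=B/(xy)$, and give $x$ and $y$ the weights $1/(M-1)$ and $1/(N-1)$. The weight of a polynomial is the largest weight of its terms, and homogeneity refers to these weights. The leading homogeneous part of $f$ is $x^{M-1}+\beta y^{N-1}$, which has weight $1$ and is square-free. The term of $f$ with coefficient $a_{ij}$ has weight
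\[
\omega_{ij}=\frac{p^i-1}{M-1}+\frac{p^j-1}{N-1}<p^{i-m}+p^{j-k}.
\]
Assume that $B$ is not of type (ii), and let $1-\gamma$ be the second largest weight that occurs in $f$. Then $\gamma>1-2/p\ge1/3$.
\par
Let $f=FF'$ be a factorisation over $K$. Write $F=F_0+F_1$ and $F'=F_0'+F_1'$, where $F_0$ and $F_0'$ are the leading parts; these are coprime. We show that every term of $F_1$ has weight at least $\gamma$ below that of $F_0$, and likewise for $F'$. If not, let $\delta<\gamma$ be the smallest positive drop in weight that occurs in $F$ or $F'$, and let $E$ and $E'$ be the homogeneous parts of $F$ and $F'$ with this drop. The terms of weight $1-\delta$ give $F_0E'+F_0'E=0$. Thus $F_0$ divides $E$ and $F_0'$ divides $E'$, which forces $E=E'=0$, a contradiction.
\par
It follows that every factor of $f$ of weight less than $\gamma$ is homogeneous. Since $B$ is admissible, each irreducible factor of $f$ over $K$ has a conjugate different from itself and so has weight at most $1/2$. As $f$ is not homogeneous, we get $\gamma\le1/2$. The bound on $\omega_{ij}$ now shows that $p=3$ and that $f$ has exactly one term $\mu$ with weight in $[1/2,1)$, namely that with $(i,j)=(m-1,k-1)$. A homogeneous factor of $f$ divides both $\mu$ and $x^{M-1}+\beta y^{N-1}$ and is therefore constant. Hence all irreducible factors have weight greater than $1/3$, and $f=FF'$ for two conjugate irreducible polynomials of weight~$1/2$.
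\par
The terms of $F_0F_1'+F_0'F_1$ have weight at least $1/2$, and those of $F_1F_1'$ have weight at most $1-2\gamma<1/2$. Consequently
\begin{equation}
F_0F_1'+F_0'F_1=\mu.   \label{eqn:mu}
\end{equation}
So one of $F_1$ and $F_1'$ has weight exactly $1/2-\gamma$, and by conjugacy both do. Therefore $f$ has a term of weight $1-2\gamma$, which means that $2\omega_{m-1,k-1}-1=\omega_{ij}$ for some $i<m$ and $j<k$. This equation rearranges to
\[
\frac{M/3-1-2\cdot3^i}{M-1}+\frac{N/3-1-2\cdot3^j}{N-1}=0.
\]
Both summands are less than $1/3$. The first is less than $-1/3$ if $i=m-1$; otherwise it is nonnegative and vanishes only for $(m,i)=(2,0)$. The same applies to the second. Hence $m=k=2$ and $\gamma=1/2$. Thus $F_1$ and $F_1'$ are nonzero constants and
\[
f=x^8+\beta y^8+ax^2y^2+c\quad\text{with $ac\ne0$}.
\]
From~\eqref{eqn:mu} we obtain
\[
(F_0F_1'-F_0'F_1)^2=a^2x^4y^4-c\,(x^8+\beta y^8).
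\]
The right-hand side is square-free unless $a^4=c^2\beta$, so $\beta=a^4c^{-2}$. If $-c$ were a square in $\F_q$, then by~\eqref{eqn:three} the two irreducible factors of $f$ would be defined over $\F_q$. Hence $B$ is of type (iii).
\end{proof}
\par
For $p=2$ the gap $\gamma$ can be arbitrarily small, and a different argument is required. Theorem~\ref{thm:main} and Corollary~\ref{cor:exceptional} follow from Propositions~\ref{pro:shape} and~\ref{pro:odd} together with the next result, which is proved in Section~\ref{sec:two}.
\begin{proposition}
\label{pro:two}
Let $p=2$ and let $B$ be admissible and of the form~\eqref{eqn:shape}. If $a_{00}\ne0$, then $B$ arises from a polynomial of type \textup{(iv)}. If $a_{00}=0$, then $B$ is of type \textup{(ii)}.
\end{proposition}

\section{Proof of Proposition~\ref{pro:two}}
\label{sec:two}

Let $p=2$, let $B$ be as in Proposition~\ref{pro:two}, and keep the notation of Section~\ref{sec:main}. We write $a_{ij}$ for the coefficient of $x^{2^i}y^{2^j}$ in $B$ for all $i$ and~$j$. The partial derivatives
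\[
R(x)=\frac{\partial B}{\partial y}=\sum_ia_{i0}\,x^{2^i}\quad\text{and}\quad S(y)=\frac{\partial B}{\partial x}=A_0(y)
\]
are additive of degrees $M$ and $N$. Let $X$ and $Y$ be their sets of roots in $K$, and let $2^r$ and $2^s$ be the multiplicities of these roots. Then $|X|=M/2^r$ and $|Y|=N/2^s$.
\par
Fix a maximal proper $\Gamma$-invariant subspace $H$ of $W$. By~\eqref{eqn:star}, no Frobenius element has eigenvalue $1$ on $W$, and hence none has eigenvalue $1$ on $W/H$. In particular $\dim W/H\ge2$. Thus $m\ge2$ and $|H|\le M/4$.
\par
All of our contradictions come from the following lemma. Its proof uses a property of groups generated by transvections that goes back to McLaughlin~\cite{McL1969}; we include the short argument.
\begin{lemma}
\label{lem:transvection}
Let $W'$ be a proper subspace of $W$ and let $u\in W'$. If $v+u\in Gv$ for all $v\in W-W'$, then $u\in H$.
\end{lemma}
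\begin{proof}
Suppose that $u\notin H$. We may enlarge $W'$ to the kernel of a nonzero linear form $\ell$. Since $H$ is $G$-invariant, $\ell$ vanishes on $H$. Hence $v\mapsto v+\ell(v)u$ induces a transvection of $V=W/H$, whose centre is the image of $u$, and this transvection stabilises every orbit of $G$ on $V$.
\par
Let $T$ be the set of all transvections of $V$ that stabilise every orbit of~$G$, and let $\Delta$ be the group generated by $T$. The group $\Gamma$ acts irreducibly on~$V$ and normalises $T$. By Clifford's theorem, $V=V_1\oplus\dots\oplus V_h$ with irreducible $\Delta$-modules $V_i$. None of them is trivial, because the fixed space of $\Delta$ is a proper $\Gamma$-invariant subspace. Each element of $T$ acts nontrivially on exactly one $V_i$, which contains its centre; let $T_i$ be the set of elements of $T$ that belong to $V_i$ in this way. The $V_i$ are thus pairwise nonisomorphic, and so they are permuted by $\Gamma$.
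\begin{claim}
Any two elements of $T_i$ are conjugate in the group generated by $T_i$.
\end{claim}
\par
Granting the claim, consider the sums $u_1+\dots+u_h$ in which $u_i$ is the centre of an element of $T_i$. They form a $\Gamma$-invariant set, which is a single orbit of $\Delta$ and therefore lies in a single orbit of $G$. Let $v$ be such a sum and let $\sigma$ be a Frobenius element. Then $\sigma v=gv$ for some $g\in G$, so the Frobenius element $g^{-1}\sigma$ has eigenvalue $1$ on $V$, a contradiction.
\par
It remains to prove the claim. For $\tau,\tau'\in T_i$, write $\tau\to\tau'$ if $\tau$ moves the centre of $\tau'$. If $\tau\to\tau'\to\tau$, then $\tau\tau'$ has order $3$, and so $\tau$ and $\tau'$ are conjugate. Let $C_0$ and $C_1$ be conjugacy classes in $T_i$ and let $\tau_0\in C_0$. The centres of the elements of $C_1$ span $V_i$, so $\tau_0\to\tau_1$ for some $\tau_1\in C_1$. The centres of those elements from which a possibly empty chain of arrows leads to $\tau_0$ span an invariant subspace, which must be $V_i$. Hence $\tau_1$ moves one of these centres, and we obtain a cycle
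\[
\tau_0\to\tau_1\to\dots\to\tau_l=\tau_0\quad\text{with $\tau_0\in C_0$ and $\tau_1\in C_1$}.
\]
Among all such cycles choose one with $l$ minimal. Let $u_j$ and $\ell_j$ be the centre and the linear form of $\tau_j$, and suppose that $l\ge3$. Then $\ell_1(u_3)=0$ by minimality. The element $\tau=\tau_2\tau_1\tau_2$ of $C_1$ has centre $u_1+\ell_2(u_1)u_2$ and form $\ell_1+\ell_2$, so that $\tau\to\tau_3$. By minimality $\tau_0$ fixes the centre of $\tau$, whence $\ell_2(u_1)=\ell_0(u_2)=1$. But then $\tau_2\in C_1$ and $\tau_0\to\tau_2$, which gives a shorter cycle. Therefore $l=2$ and $C_0=C_1$.
\end{proof}
\par
We now work at a point $t\in Y$. Each $v\in W$ has a residue $\bar v\in K$, and we put $e(v)=\nu(v-\bar v)>0$. This is finite for $v\ne0$, and $\{v\in W:e(v)>e\}$ is a subspace for every real $e$. Since $B(v,y)=B(\bar v,t)=0$, we have
\begin{equation}
\sum_{i=0}^mA_i(y)\,(v-\bar v)^{2^i}=B(\bar v,\pi)\equiv R(\bar v)\,\pi\pmod{\pi^2}.   \label{eqn:shift}
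\end{equation}
Let $U_t=\{u\in W:\nu(u)>0\}$ and let $d=d(t)$ be its dimension. If $t\ne0$, then $d$ is the least index with $A_d(t)\ne0$, and the valuations of the nonzero elements of $U_t$ sum to $\nu(S/y)=2^s$. If $t=0$, then $d=r$.
\par
Let $\rho(t)$ be the sum of the valuations at $t$ of the nonzero elements of~$H$. The product of these elements is a polynomial in $K[y]$. Its degree is $(|H|-1)(N-1)/(M-1)$, by the Newton polygon at $\infty$, and so
\begin{equation}
\sum_{t\in Y}\rho(t)<\frac N4=2^{s-2}\,|Y|.   \label{eqn:rho}
\end{equation}
\begin{lemma}
\label{lem:special}
Let $t\in Y$ be nonzero with $\rho(t)<2^s$.
\begin{enumerate}
\item[(a)] All roots of $B(x,t)$ lie in $X$. In particular, $d\ge r$.
\item[(b)] If $I$ is transitive on $U_t-\{0\}$, then $d=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The hypothesis implies that there exists $u\in U_t-H$.
\par
(a) The $M/2^d$ roots of $B(x,t)$ are the residues of the elements of $W$. Suppose that the subspace $W'=\{v\in W:\bar v\in X\}$ is proper. For $v\notin W'$, the sum in~\eqref{eqn:shift} has valuation $1$. Its terms with $i<d$ have valuation greater than $1$, and the remaining terms add up to an element of valuation $2^de(v)$. Hence $e(v)=2^{-d}$, and Lemma~\ref{lem:local} gives $v+U_t\subseteq Gv$. This contradicts Lemma~\ref{lem:transvection}.
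\par
(b) All nonzero elements of $U_t$ have the same valuation, so $P$ fixes them. Hence some $g\in I$ of odd order permutes them transitively. Suppose that $d\ge2$. Since $g$ acts trivially on $W/U_t$, we have $W=W_0\oplus U_t$, where $W_0$ is the fixed space of $g$. The subspace $W'=W_0+\{0,u\}$ is proper, and for $v\notin W'$ the elements $v$ and $v+u$ lie in the same orbit of $\langle g\rangle$. This again contradicts Lemma~\ref{lem:transvection}.
\end{proof}
\par
In one case the denominators of the valuations carry too little information, and we use derivatives instead.
\begin{lemma}
\label{lem:derivative}
Let $t\in Y$ and $v\in W-\{0\}$, and put $e=e(v)$. Let $D$ be the set of all $u\in W$ with $\nu(u)>e$ and $v+u\notin Iv$. Then
\[
\sum_{u\in D}(\nu(u)-e)\le1+2^re-\min_i\big(\nu(A_i)+2^ie\big).
\]
\end{lemma}
\begin{proof}
Denote the minimum by $\eta$. From $B=y\prod_{u\in W}(x+u)$ and Gauss's lemma we get
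\[
\nu(S)=\nu(y)+\sum_{u\ne0}\nu(u)\quad\text{and}\quad\eta=\nu(y)+e+\sum_{u\ne0}\min\{\nu(u),e\},
\]
and therefore
\begin{equation}
\sum_{u\ne0}\max\{\nu(u)-e,0\}=\nu(S)-\eta+e.   \label{eqn:all}
\end{equation}
Let $v'$ be the derivative of $v$ with respect to $\pi$. Differentiating $B(v,y)=0$ gives $S(y)v'=R(v)$. Since $R(v)=R(\bar v)+R(v-\bar v)$ has valuation $0$ or $2^re$, we obtain $\nu(v')\le2^re-\nu(S)$.
\par
Let $F$ be the minimal polynomial of $v-\bar v$ over $K((\pi))$, and let $h$ be its degree. All roots of $F$ have valuation $e$. Hence the coefficient of $x^j$ in $F$ has valuation at least $(h-j)e$, and the derivative of this coefficient has valuation at least $(h-j)e-1$. Differentiating $F(v-\bar v)=0$, we find that
\[
\nu(v')+\sum_{u\ne0,\;v+u\in Iv}\nu(u)\ge he-1.
\]
The $h-1$ elements $u$ in this sum satisfy $\nu(u)\ge e$. They thus contribute at least $e-1-\nu(v')\ge e-1-2^re+\nu(S)$ to~\eqref{eqn:all}. Subtracting this contribution proves the lemma.
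\end{proof}
\par
We treat the two assertions of Proposition~\ref{pro:two} in turn.
\begin{proof}[Proof of Proposition~\ref{pro:two} for $a_{00}\ne0$]
Here $r=s=0$. Let $t\in Y$ be nonzero with $\rho(t)=0$. The Newton polygon at $t$ begins with the segment from $(1,1)$ to $(2^d,0)$, so $I$ is transitive on $U_t-\{0\}$ by Lemma~\ref{lem:local}. By Lemma~\ref{lem:special}, the polynomial $B(x,t)$ has $M/2$ roots, all of which lie in $X$. Hence the $\F_2$-linear map
\[
B_t:X\to K,\quad x\mapsto B(x,t)
\]
has rank $1$. As $\rho(t)$ is always a nonnegative integer,~\eqref{eqn:rho} shows that $B_t$ has rank greater than $1$ for fewer than a quarter of all $t\in Y$. With respect to fixed bases, the $2\times2$ minors of $B_t$ are polynomial functions of degree at most~$2$ on the $\F_2$-space $Y$. Such a function is either zero or is nonzero on at least a quarter of the space. Therefore every $B_t$ has rank at most $1$.
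\par
For nonzero $t\in Y$, the polynomial $B(x,t)$ is a square of degree $M$ and so does not vanish on all of $X$. By symmetry, $B(x_0,y)$ does not vanish on all of $Y$ for any nonzero $x_0\in X$. The nonzero members of a linear space of maps of rank at most $1$ have a common kernel or a common image. Since $m\ge2$, a common kernel would contain a nonzero $x_0$, which is impossible. Hence there is $c\in K^*$ such that $B/c$ induces a nondegenerate pairing $X\times Y\to\F_2$. In particular $m=k$.
\par
For nonzero $t\in Y$, the polynomial $B(x,t)^2+cB(x,t)$ is a square with leading term $t^2x^{2M}$ that vanishes on $X$. It therefore equals $t^2R(x)^2$, and this also holds for $t=0$. Similarly $B(x_0,y)^2+cB(x_0,y)=x_0^2S(y)^2$ for all $x_0\in X$. Thus the left-hand side of
\begin{equation}
B^2+cB+y^2R(x)^2+x^2S(y)^2=\kappa\,R(x)S(y)   \label{eqn:key}
\end{equation}
is divisible by $R(x)S(y)$. It has degree at most $M$ in each variable, so~\eqref{eqn:key} holds with $\kappa\in K$. The coefficient of $xy$ gives $\kappa=c/a_{00}$. For $i,j\ge1$, the coefficient of $x^{2^i}y^{2^j}$ gives
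\begin{equation}
c\,a_{ij}=\kappa\,a_{i0}a_{0j}+
\begin{cases}
0&\text{if exactly one of $i$ and $j$ equals $1$},\\
a_{i-1,j-1}^2&\text{otherwise}.
\end{cases}   \label{eqn:recursion}
\end{equation}
\par
Let $j$ be the least positive index with $a_{0j}\ne0$, and suppose that $j<m$. Applying~\eqref{eqn:recursion} to the pairs $(m-j+l,l)$ for $l=1,\dots,j$, we find that $a_{m-j+l,l}=0$ for $1\le l<j$ and then that $c\,a_{mj}=\kappa\,a_{0j}\ne0$. This contradicts~\eqref{eqn:shape}. Hence $a_{0j}=0$ for $0<j<m$, and likewise $a_{i0}=0$ for $0<i<m$.
\par
Put $\mu=a_{00}/c$. Now~\eqref{eqn:recursion} shows that, for $i,j<m$, we have $a_{ij}=0$ if $i\ne j$ and $a_{ii}=c\mu^{2^i}$. For $i=j=m$ it gives $\beta=c^2\mu^{M+1}$. Note that $c=a_{00}^2/a_{11}$ and $\mu$ lie in $\F_q$. With $a=(c\mu^M)^{-1}$ we obtain
\[
c^{-1}B(x/\mu,y)=a\,x^My+a^{-1}xy^M+\sum_{i=0}^{m-1}(xy)^{2^i}.
\]
If $a=\theta^{M-1}$ for some $\theta\in\F_q$, then~\eqref{eqn:two} with $z=\theta x$ shows that this polynomial is divisible by $y+\theta^2x+\theta$, whereas $B$ is admissible. So the polynomial is of type (iv).
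\end{proof}
\par
\begin{proof}[Proof of Proposition~\ref{pro:two} for $a_{00}=0$]
Here $r,s\ge1$. Let $n_i$ be the multiplicity of $0$ as a root of $A_i$, which is a power of two or is infinite. Then $n_0=2^s$, $n_r=1$, and $n_i\ge2$ for $i<r$. By additivity, $\nu(A_i)=n_i$ at every root of~$A_i$.
\par
Call $t\in Y$ \emph{good} if $\rho(t)<2^{s-1}$. By~\eqref{eqn:rho}, more than half of the elements of $Y$ are good. If $t$ is good or $t=0$, then $d\ge r$ by Lemma~\ref{lem:special}~(a) and the equality $d(0)=r$, and hence
\begin{equation}
\nu(A_i)=n_i\quad\text{for all $i<r$}.   \label{eqn:columns}
\end{equation}
\par
\emph{Case 1: $n_i<2^s$ for some $i<r$.} Let
\[
\lambda=\max_{0<i<r}\frac{2^s-n_i}{2^i-1},
\]
let $l$ be the largest index at which the maximum is attained, and write $n_l=2^j$. Then $1\le j<s$ and
\[
\lambda\ge\frac{2^{s-1}}{2^{r-1}-1}>\frac{2^s}{2^r-1}.
\]
So, whenever~\eqref{eqn:columns} holds, the Newton polygon begins with the segment from $(1,2^s)$ to $(2^l,2^j)$. The subspace $U=\{u\in W:\nu(u)\ge\lambda\}$ then has $2^l$ elements, and its nonzero elements have valuation $\lambda$.
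\par
First take $t=0$. If $s=j+1$, then $\lambda$ has denominator $2^l-1$, so $U-\{0\}$ lies in one orbit of $G$ by Lemma~\ref{lem:local}. A Frobenius element that preserves $\nu$ stabilises this orbit, contrary to~\eqref{eqn:star}. Hence $s\ge j+2$.
\par
Now take a good $t$. The valuations of the nonzero elements of $U$ sum to $2^s-2^j>\rho(t)$, so $U\not\subseteq H$. Put
\[
e_0=\min_{i<r}\frac{n_i}{2^r-2^i}\quad\text{and}\quad W'=\{v\in W:e(v)>e_0\}.
\]
We have $2^le_0\le2^j$ and $2^l\lambda>2^s-2^j\ge3\cdot2^j$, so that
\begin{equation}
2^{l-1}(\lambda-e_0)>2^j>1.   \label{eqn:gap}
\end{equation}
In particular $U\subseteq W'$. The smallest valuation of an element of $U_t$ is the minimum of $(\nu(A_i)-\nu(A_d))/(2^d-2^i)$ over all $i<d$. Since $d\ge r$, this is at most $e_0$, and so $W'\ne W$.
\par
Let $v\notin W'$ and $e=e(v)$. Since $e\le e_0$, we have $\nu(A_i)+2^ie\ge2^re$ for all~$i$. The right-hand side in Lemma~\ref{lem:derivative} is therefore at most $1$. By~\eqref{eqn:gap}, the orbit $Iv$ contains more than half of the coset $v+U$. This applies to every element of the coset, so the coset lies in a single orbit. Since $U\not\subseteq H$, we have a contradiction to Lemma~\ref{lem:transvection}.
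\par
\emph{Case 2: $a_{ij}=0$ whenever $i<r$ and $j<s$.} If $r=m$ and $s=k$, then $B$ is of type (ii). Otherwise, since the hypotheses are symmetric in $x$ and $y$ up to a scalar factor, we may assume that $s<k$. Then $|Y|\ge2$, so there is a good $t\ne0$. We also have $r\ge2$, because some Frobenius element stabilises the $r$-dimensional space $U_0$ and fixes none of its nonzero elements. From now on we work at $t$.
\par
Suppose that $d=r$. Then the Newton polygon begins with the segment from $(1,2^s)$ to $(2^r,0)$. By Lemma~\ref{lem:local}, the group $I$ is transitive on $U_t-\{0\}$, contrary to Lemma~\ref{lem:special}~(b).
\par
Hence $d>r$, and the first three vertices of the Newton polygon are $(1,2^s)$, $(2^r,1)$, and $(2^d,0)$. Put $e_0=1/(2^d-2^r)$. The subspace $U=\{u\in W:\nu(u)>e_0\}$ has $2^r$ elements. The valuations of its nonzero elements sum to $2^s-1>\rho(t)$, so $U\not\subseteq H$. The subspace $W'=\{v\in W:e(v)>e_0\}$ contains $U$ but does not contain $U_t$.
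\par
Let $v\notin W'$. By Lemma~\ref{lem:special}~(a), the sum in~\eqref{eqn:shift} has valuation at least $2$. If $e(v)$ were less than $e_0$, then this sum would have valuation $2^de(v)<2^de_0\le2$. So $e(v)=e_0$, whose denominator is divisible by $2^r$. Lemma~\ref{lem:local} gives $v+U\subseteq Gv$, and this contradicts Lemma~\ref{lem:transvection}.
\end{proof}

\section{Proof of Theorem~\ref{thm:new}}
\label{sec:new}

Suppose that $B(x,y)=0$ for some nonzero $x,y\in\F_q$. In case (iii), both squares in~\eqref{eqn:three} must vanish, since $-c$ is a nonsquare. But $x^4=-a^2c^{-1}y^4$ is impossible for the same reason. In case (iv), choose $z\in\F_{q^2}$ with $z^2+z=xy$. By~\eqref{eqn:two} we have $a=\theta^{M-1}$, where $\theta$ is $z/x$ or $(z+1)/x$. Taking norms shows that $a^2$, and hence $a$, is an $(M-1)$-th power in $\F_q$, contrary to the assumption. So (iii) and (iv) are semifield polynomials.
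\par
Both polynomials have the form
\[
B(x,y)=\alpha\,x^{p^m}y+\beta\,xy^{p^m}+\sum_{i=0}^{m-1}c_i(xy)^{p^i},
\]
where $m\ge2$ and all coefficients are nonzero. We write additive maps of $\F_q$ uniquely as $\varphi(x)=\sum_i\varphi_ix^{p^i}$ with indices modulo $n$, and we say that $x^{p^i}y^{p^j}$ has \emph{position} $(i,j)$, again modulo $n$. Let $J$ be the set of residues of $0,1,\dots,m$. Since $n>2m$, the only $i$ for which both $i$ and $i+m$ lie in $J$ is $i=0$.
\par
We now prove (a). The orders of the left and of the middle nucleus are the numbers of pairs $(\varphi,\psi)$ of additive maps that satisfy
\[
B(\varphi(x),y)=\psi(B(x,y))\quad\text{and}\quad B(\varphi(x),y)=B(x,\psi(y)),
\]
respectively (see~\cite{MarPol2012}, for example). Consider the first equation. If $\psi_i\ne0$, then its right-hand side has nonzero terms in the positions $(i+m,i)$ and $(i,i+m)$, while on the left-hand side the second index always lies in $J$. Hence $\psi(x)=\lambda x$ for some $\lambda\in\F_q$. The coefficients of $y^{p^m}$ give $\varphi(x)=\lambda x$, and those of $y^p$ give $\lambda^p=\lambda$. So the left nucleus has order $p$, and by symmetry so does the right nucleus.
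\par
On the right-hand side of the second equation, the first index always lies in~$J$. The coefficients of $y^{p^m}$ and $y$ on the left-hand side are $\beta\varphi(x)$ and $\alpha\varphi(x)^{p^m}+c_0\varphi(x)$. Thus $\varphi_i\ne0$ implies that $i$ and $i+m$ lie in $J$, and so $\varphi(x)=\lambda x$. By symmetry $\psi(y)=\lambda'y$. The equation now holds if and only if $\lambda'=\lambda=\lambda^{p^m}$. This proves (a).
\par
We turn to (b). If $B$ is isotopic to a commutative multiplication, then $B(\varphi(x),y)=B(\varphi(y),x)$ for some additive bijection $\varphi$. The preceding argument again gives $\varphi(x)=\lambda x$, and then $\beta/\alpha=\lambda^{p^m-1}$. In case (iv) this makes $a$ a $(2^m-1)$-th power. In case (iii) it gives $a^2/c=\pm\lambda^4$, which for even $n$ makes $-c$ a square. Both conclusions are false.
\par
If $p=2$ and $xy-cx^{2^i}y^{2^j}$ with $c\ne0$ has no zero divisors, then $\gcd(i,j,n)>1$. All nuclei of a twisted field of even order thus have at least four elements, and so (a) settles case (iv).
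\par
Finally, suppose that (iii) is isotopic to a twisted field, where $n\ge8$ is even. Then there is a nonzero additive map $\psi$ such that the $n\times n$ coefficient matrix of $\psi(B(x,y))$ has rank at most $2$. The only entries of this matrix that can be nonzero are
\[
\psi_i\ \text{ at $(i+2,i)$},\qquad\psi_i\beta^{3^i}\ \text{ at $(i,i+2)$},\qquad\psi_ic^{3^i}+\psi_{i-1}a^{3^{i-1}}\ \text{ at $(i,i)$}.
\]
The matrix is therefore the direct sum of two blocks, indexed by the even and by the odd residues. Let $\psi_i\ne0$. Then $\psi_{i+1}$ or the entry at $(i+1,i+1)$ is nonzero, so both blocks are nonzero and each has rank $1$. In a matrix of rank $1$, a nonzero row meets a nonzero column in a nonzero entry. Since the entry at $(i,i+4)$ is zero, we get $\psi_{i+2}=0$. Since the entry at $(i+2,i+2)$ must be nonzero, we then get $\psi_{i+1}\ne0$. Applying the same reasoning to $i+1$ gives $\psi_{i+2}\ne0$, a contradiction. This completes the proof of Theorem~\ref{thm:new}.

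\end{document}
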